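\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Meromorphic continuation and rate of convergence]
{Meromorphic continuation from the rate of convergence of multipoint
Pad\'e approximants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bello Hern\'andez and de la Calle Ysern showed that the geometric rate at
which a row of multipoint Pad\'e approximants converges on a compact set
determines a region of meromorphic continuation, whatever the limit
distribution of the nodes. We give a short proof through a formula of
Cauchy--Hadamard type, and we remove their restriction on the position of
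the compact set. An example shows that a single-valuedness convention,
tacit in their paper and explicit here, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rate of approximation and continuation}
A function that can be approximated geometrically fast on a compact set
extends beyond that set, and the speed tells how far. For polynomials this
goes back to Bernstein and Walsh (see \cite{walsh}). For rational functions
with a bounded number of poles it is due to Saff \cite{saff} when the set
is bounded by a Jordan curve, and to Gonchar \cite{gonsaff} in the form
below.

Call a compact set $K\subset\C$ \emph{regular} if the unbounded component
of its complement is regular for the Dirichlet problem. Let $g_K$ be the
Green function of that component with pole at infinity, extended by zero,
and let $\|\cdot\|_K$ be the supremum norm on $K$.

\begin{thmA}
Let $K$ be regular and $\theta>1$. A function $f\colon K\to\C$ extends
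meromorphically to $\{g_K<\log\theta\}$, with at most $m$ poles, if and
only if $\limsup_n\|f-r_n\|_K^{1/n}\le1/\theta$ for some rational functions
$r_n$ with numerator of degree at most $n$ and denominator of degree at
most $m$.
\end{thmA}

Now let $f$ be holomorphic in a neighborhood $V$ of a compact set $\Sigma$
with connected complement. Let $\Pi_{n,m}$ be its multipoint Pad\'e
approximants for a table of nodes in $\Sigma$ with limit distribution
$\mu$. The level sets of $g_K$ then give way to those of the potential of
$\mu$. Put
\[
\Phi(z)=\exp\int\log|z-\zeta|\,d\mu(\zeta),\qquad
E_\mu(r)=\{\Phi<r\},\qquad \rho_\mu(K)=\max_K\Phi .
\]
Bello Hern\'andez and de la Calle Ysern obtained the following inverse
theorem \cite[Theorem 4.1]{bc}. Grothmann \cite{grothmann} had treated the
case $m=0$, $K=\Sigma$. Related later work includes \cite{cm,kovacheva}.

\begin{thmB}
Let $K$ be regular, with $\Phi=\rho_\mu(K)$ at some point of $K$ outside
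the interior of $\Sigma$. If
$\limsup_n\|f-\Pi_{n,m}\|_K^{1/n}\le\rho_\mu(K)/R<1$, then $f$ continues
meromorphically to $E_\mu(R)$ with at most $m$ poles.
\end{thmB}

One point in this statement needs care. Let $D_{\mu,m}$ be the largest set
$E_\mu(r)$ to which $f$ continues with at most $m$ poles. In \cite{bc}, $f$
and its continuation are treated as a single function on
$V\cup D_{\mu,m}$. That function is integrated over cycles in
$V\cup D_{\mu,m}$ in their Lemma 2.3, and again in the proofs of their
Theorems 3.1 and 4.1, although single-valuedness is not listed as a
hypothesis. We adopt the same convention, labelled (C) below, and assume
nothing further. Read without (C), Theorem B is false; Remark
\ref{example} gives a counterexample.

\subsection{The proof}
The proof in \cite{bc} uses Theorem A, convergence in Hausdorff content,
Gonchar's lemma on such convergence \cite{gonfix}, and a preliminary
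divergence theorem. It constructs a harmonic majorant twice, by means of
Hilbert's lemniscate theorem and an auxiliary Dirichlet problem. None of
this is needed here. We first prove a formula for the radius of meromorphy
in which $K$ does not appear. Theorem B then follows by shrinking a disk to
a point. The denominators are handled by a single estimate in $L^p$, with
$p$ small, so there are no exceptional sets to keep track of.

We keep from \cite{bc} the polynomials $s_n$ formed from consecutive
approximants, the Hermite estimate, the idea of contradicting the
maximality of $D_{\mu,m}$, and the use of the Bernstein--Walsh inequality
and of non-thinness. Lemma \ref{spread} is a case of Walsh's principle of
exact harmonic majorants \cite{walshduke}. Lemma \ref{limit} takes the
place of Gonchar's lemma. The closest argument we know is that of Beauduin
\cite[Theorem 3.1]{beauduin}, who uses Nevanlinna's proximity function for
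a similar purpose in a disk.

Section \ref{aux} fixes the notation and proves three lemmas. The formula
is established in Section \ref{formula}, and Theorem B is deduced in
Section \ref{main} as Theorem \ref{inverse}. The rest of that section,
which the proof does not need, removes the condition on the interior of
$\Sigma$ and gives the counterexample.

\section{Definitions and auxiliary results}\label{aux}

The integer $m\ge0$ is fixed, and poles are counted with multiplicity. We
write $X^\varepsilon$ for the open $\varepsilon$-neighborhood of a set $X$,
and
\[
[\varphi_n]_X=\limsup_{n\to\infty}\|\varphi_n\|_X^{1/n}.
\]

\subsection{Potential theory}
Let $\Sigma\subset\C$ be compact, with $\Omega=\C\setminus\Sigma$
connected. Let $w_n$ be monic polynomials of degree $n$ with zeros in
$\Sigma$, whose normalized zero counting measures converge weak$^*$ to
$\mu$. Define $\Phi$, $E_\mu(r)$ and $\rho_\mu(K)$ as above.

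The function $\log\Phi$ is subharmonic in $\C$, is harmonic in $\Omega$,
and tends to $+\infty$ at infinity. Hence $E_\mu(r)$ is open, the set
$\Sigma\cup\{\Phi\le r\}$ is compact, and $\Phi$ has no local minimum in
$\Omega$. Since $\log|z-\zeta|$ is continuous on $\Omega\times\Sigma$,
\begin{equation}\label{nodes}
|w_n|^{1/n}\to\Phi\quad\text{locally uniformly in }\Omega .
\end{equation}

We quote two textbook facts. First, if $K$ is regular, then $g_K$ is
continuous in $\C$ and vanishes on $K$, and every polynomial $s$ of degree
at most $n$ satisfies the Bernstein--Walsh inequality
\cite[Theorem 5.5.7]{ransford}
\begin{equation}\label{bw}
|s(z)|\le\|s\|_K\,e^{n g_K(z)},\qquad z\in\C .
\end{equation}
Such a $K$ is not polar, so $\rho_\mu(K)>0$. Second, a connected set with
more than one point is non-thin at each point of its closure
\cite[Theorem 3.8.3]{ransford}. For $\Omega$ and $\log\Phi$ this says
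\begin{equation}\label{thin}
\limsup_{z\to z_0,\ z\in\Omega}\Phi(z)=\Phi(z_0),\qquad
z_0\in\overline\Omega .
\end{equation}

\subsection{Geometric convergence}

\begin{lem}\label{spread}
Let $\varphi_n$ be holomorphic in a domain $G\subset\C$, and suppose that
$[\varphi_n]_X\le\lambda<\infty$ for every compact $X\subset G$. If the
inequality is strict for one closed disk, it is strict for every compact
$X\subset G$.
\end{lem}

\begin{proof}
Let $Z$ be the set of centers of closed disks $B\subset G$ with
$[\varphi_n]_B<\lambda$. If $a\in Z$, Hadamard's three-circles theorem
gives the strict inequality on every closed disk in $G$ centered at $a$. So
$Z$ contains every open disk in $G$ whose center is in $Z$. Thus $Z$ is
open and closed in $G$, and $Z=G$. Now cover $X$ by finitely many disks.
\end{proof}

Call a polynomial \emph{normalized} if it is a product of $m$ factors
$az+b$ with $\max\{|a|,|b|\}=1$. Every nonzero polynomial of degree at most
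$m$ is a constant multiple of a normalized one. The normalized polynomials
form a compact family that does not contain $0$.

\begin{lem}\label{limit}
Let $P_n$ and $Q_n$ be polynomials, with $Q_n$ normalized, and put
\begin{equation}\label{sn}
s_n=Q_nP_{n+1}-Q_{n+1}P_n .
\end{equation}
Suppose that $\theta=[s_n]_U<1$ for a bounded open set $U$. Then there is a
meromorphic function $F$ in $U$, with at most $m$ poles, such that
\begin{itemize}
\item[i)] $[Q_nF-P_n]_X\le\theta$ for every compact $X\subset U$ free of
poles of $F$;
\item[ii)] for all but at most $m$ points $z\in U$, the only number $y$
with $Q_n(z)y-P_n(z)\to0$ is $y=F(z)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $p=1/(2m+1)$ and $I(\varphi)=\int_U|\varphi|^p\,dA$, where $dA$ is area
measure. Then $I(\varphi-\psi)$ is a complete metric on $L^p(U)$. If
$\varphi$ is holomorphic in a disk contained in $U$, with center $z$ and
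radius $r$, the subharmonicity of $|\varphi|^p$ gives
\begin{equation}\label{mean}
|\varphi(z)|^p\le I(\varphi)/(\pi r^2).
\end{equation}

The integrals $\int_U|az+b|^{-1}dA$ with $\max\{|a|,|b|\}=1$ have a common
bound $M$: for small $|a|$ the integrand is at most $2$, and otherwise it
is a bounded multiple of $|z+b/a|^{-1}$. After adding factors equal to $1$,
both $Q_n$ and $Q_nQ_{n+1}$ are products of $2m+1$ factors of this kind. By
the inequality of arithmetic and geometric means, $I(1/Q_n)\le M$ and
$I(1/(Q_nQ_{n+1}))\le M$. Hence $P_n/Q_n\in L^p(U)$ and
\[
I\Big(\frac{P_{n+1}}{Q_{n+1}}-\frac{P_n}{Q_n}\Big)\le M\|s_n\|_U^p .
\]
Summing a geometric series, we see that $P_n/Q_n$ has a limit $F$ in
$L^p(U)$ and, as the $Q_n$ are uniformly bounded on $U$, that
\begin{equation}\label{lprate}
\limsup_{n\to\infty}I(Q_nF-P_n)^{1/n}\le\theta^p .
\end{equation}

Take a subsequence along which $Q_n\to Q\not\equiv0$. Along it, $P_n\to QF$
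in $L^p(U)$, and $P_n$ converges locally uniformly by \eqref{mean}. So,
after a change on a null set, $QF$ is holomorphic and $F$ is meromorphic
with at most $m$ poles. Part i) follows from \eqref{mean} and
\eqref{lprate}. Passing to the limit along the subsequence gives ii)
wherever $Q(z)\ne0$.
\end{proof}

\subsection{Multipoint Pad\'e approximants}
Let $f$ be holomorphic in an open set $V\supset\Sigma$. For $n\ge m$,
choose polynomials $P_n$ and $Q_n$, with $\deg P_n\le n-m$ and $Q_n$
normalized, such that $(Q_nf-P_n)/w_{n+1}$ is holomorphic in $V$. The
multipoint Pad\'e approximant is $\Pi_{n,m}=P_n/Q_n$. We do not cancel
common factors of $P_n$ and $Q_n$. The polynomials $s_n$ of \eqref{sn} have
degree at most $n+1$.

Let $R_{\mu,m}$ be the supremum of those $r>0$ for which $f$ continues to
$E_\mu(r)$ with at most $m$ poles. By this we mean that some meromorphic
function in $E_\mu(r)$ with at most $m$ poles agrees with $f$ near
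$\Sigma\cap E_\mu(r)$. We have $R_{\mu,m}>0$, because $E_\mu(r)\subset V$
for small $r$. Put
\[
T=R_{\mu,m},\qquad D_{\mu,m}=E_\mu(T).
\]
The convention of \cite{bc}, in force everywhere except in Remark
\ref{example}, is the following.
\begin{itemize}
\item[(C)] After $V$ is reduced if necessary, $f$ and its continuation to
$D_{\mu,m}$ form one meromorphic function on $G=V\cup D_{\mu,m}$, again
called $f$, with at most $m$ poles.
\end{itemize}
It holds automatically if, for instance, $\Sigma\subset D_{\mu,m}$.

Let $q$ be the monic polynomial whose zeros are the poles of $f$ in $G$.
Then $\deg q\le m$, $q$ has no zeros in $V$, and the functions
\[
e_n=q\,(Q_nf-P_n)/w_{n+1}
\]
are holomorphic in $G$.

\begin{lem}\label{hermite}
For every compact $X\subset G$ we have $[e_n]_X\le1/T$.
\end{lem}

\begin{proof}
Let $0<r<T$. The set $Y=X\cup\Sigma\cup\{\Phi\le r\}$ is a compact subset
of $G$. Take a cycle $\Gamma$ in $G\setminus Y$ with winding number $1$ on
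$Y$ and $0$ outside $G$. For $z\in X$, Cauchy's formula gives
\[
e_n(z)=\frac1{2\pi i}\int_\Gamma
\frac{(qQ_nf)(\zeta)}{w_{n+1}(\zeta)}\,\frac{d\zeta}{\zeta-z}.
\]
The term containing $qP_n$ has dropped out, since its integrand is
rational, has all its poles in $Y$, and is $O(\zeta^{-2})$ at infinity. On
$\Gamma$ the numerators are uniformly bounded and $\Phi>r$. So
\eqref{nodes} gives $[e_n]_X\le1/r$. Let $r\to T$.
\end{proof}

\section{A Cauchy--Hadamard formula}\label{formula}

When each $w_n$ divides $w_{n+1}$, the quotients $s_n/w_{n+1}$ are
constants, and the next result is the formula found in the proof of
\cite[Proposition 3.2]{bc}. For $w_n=z^n$ and $m=0$ these constants are the
Taylor coefficients of $f$.

\begin{thm}\label{ch}
If $T=R_{\mu,m}$ is finite, then for every closed disk $B\subset\Omega$,
\[
\limsup_{n\to\infty}\Big\|\frac{s_n}{w_{n+1}}\Big\|_B^{1/n}=\frac1T .
\]
\end{thm}

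\begin{proof}
Put $t_n=s_n/w_{n+1}$. We prove the upper bound, and then show that a
strict inequality would continue $f$ too far.

1. In $V$ we have $qs_n=Q_{n+1}w_{n+1}e_n-Q_nw_{n+2}e_{n+1}$. By
\eqref{nodes} and Lemma \ref{hermite},
\begin{equation}\label{transfer}
[t_n]_X\le[e_n]_X\le1/T\qquad\text{for compact }X\subset V\setminus\Sigma .
\end{equation}
Since $\deg s_n\le n+1$, the function $t_n$ is holomorphic in
$\Omega\cup\{\infty\}$. For any compact $X\subset\Omega$, the maximum
principle gives $\|t_n\|_X\le\|t_n\|_{\partial\Sigma^\delta}$ when $\delta$
is small. So $[t_n]_X\le1/T$ for every compact $X\subset\Omega$.

2. Suppose that $[t_n]_B<1/T$ for one closed disk $B\subset\Omega$. By
Lemma \ref{spread}, the same holds on every compact subset of $\Omega$. Fix
$\delta>0$ with $\Sigma^{2\delta}\subset V$, and put
\[
W=\Sigma^\delta,\qquad A=\{z\notin W:\Phi(z)\le T\}.
\]
The set $A$ is compact, and the closure of $A^{\delta/2}$ lies in $\Omega$.
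For $\varepsilon\le\delta/2$, \eqref{nodes} gives
\[
[s_n]_{A^\varepsilon}\le[t_n]_{A^{\delta/2}}\,\sup_{A^\varepsilon}\Phi .
\]
The first factor is less than $1/T$, and the second has limit at most $T$
as $\varepsilon\to0$. So we can fix $\varepsilon$ such that $[s_n]_U<1$ for
$U=A^\varepsilon$. Let $F$ be the function in $U$ given by Lemma
\ref{limit}.

3. We claim that $F=f$ in $U\cap W$. A point of $U\cap W$ lies in an open
disk $\Delta$ of radius $\varepsilon$ centered at some $a\in A$, and then
$\Delta\subset U\cap\Sigma^{2\delta}\subset V$. Since $\Phi(a)\le T$ and
$\Phi$ has no local minimum at $a$, the open set $\Delta\cap D_{\mu,m}$ is
not empty. On it $Q_nf-P_n=w_{n+1}e_n/q\to0$, by \eqref{nodes} and Lemma
\ref{hermite}. Lemma \ref{limit} ii) and the identity theorem give $F=f$ in
$\Delta$, as claimed.

Thus $F$ and $f|_W$ form a meromorphic function in $U\cup W$ with at most
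$m$ poles. On the closed set $\C\setminus(U\cup W)\subset\Omega$, the
function $\Phi$ is continuous, exceeds $T$, and tends to infinity, so it
has a minimum $T'>T$. Then $E_\mu(T')\subset U\cup W$, contrary to the
definition of $T$.
\end{proof}

\section{Meromorphic continuation}\label{main}

We can now prove Theorem B, in the setting of Section \ref{aux}.

\begin{thm}\label{inverse}
Let $K$ be a regular compact set containing a point $z_0$, not interior to
$\Sigma$, with $\Phi(z_0)=\rho_\mu(K)$. If $f$ is defined on $K$ and
\begin{equation}\label{hypo}
\limsup_{n\to\infty}\|f-\Pi_{n,m}\|_K^{1/n}\le\frac{\rho_\mu(K)}{R}<1,
\end{equation}
then $R_{\mu,m}\ge R$. Thus $f$ continues meromorphically to $E_\mu(R)$
with at most $m$ poles.
\end{thm}

\begin{proof}
We may assume that $T<\infty$. Write $\rho=\rho_\mu(K)>0$. Since
$s_n=Q_nQ_{n+1}(\Pi_{n+1,m}-\Pi_{n,m})$, hypothesis \eqref{hypo} gives
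$[s_n]_K\le\rho/R$. By \eqref{bw}, for every closed disk $B$,
\begin{equation}\label{disk}
[s_n]_B\le\frac\rho R\,\max_Be^{g_K}.
\end{equation}
If $B\subset\Omega$, then Theorem \ref{ch} and \eqref{nodes} give
$\min_B\Phi\le T\,[s_n]_B$. Shrinking $B$ to a point, we obtain
\[
\Phi(z)\le\frac{T}{R}\,\rho\,e^{g_K(z)},\qquad z\in\Omega .
\]
Now let $z\to z_0\in\overline\Omega$. By \eqref{thin} and $g_K(z_0)=0$, we
get $\rho\le\rho\,T/R$. So $T\ge R$.
\end{proof}

The same lemmas show that the condition on $z_0$ is superfluous.

\begin{propo}
The conclusion of Theorem \ref{inverse} holds for every regular compact set
$K$ satisfying \eqref{hypo}, provided that the values of $f$ on $K\cap V$
are those of the given holomorphic function.
\end{propo}

\begin{proof}
By the maximum principle, $\Phi(z_0)=\rho=\rho_\mu(K)$ at some point $z_0$
of the outer boundary of $K$. By regularity, $z_0$ is not isolated in $K$.
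In view of Theorem \ref{inverse}, we may assume that $z_0\in\Sigma$.

Suppose that $T<R$. By \eqref{disk}, there is an open disk $U\subset V$
centered at $z_0$, of radius $3\eta$ say, with
$\theta=[s_n]_U<\min\{1,\rho/T\}$. Since $Q_nf-P_n\to0$ on $K$, Lemma
\ref{limit} ii) and the identity theorem show that the function $F$ of that
lemma is $f$. Part i) then gives $[w_{n+1}e_n]_X\le\theta$ for
$X=\{|z-z_0|\le2\eta\}$.

For $|z-z_0|\le\eta$, average $\log|e_n|$ over the circle of radius $\eta$
about $z$. By subharmonicity and Jensen's formula for $w_{n+1}$,
\[
\log|e_n(z)|\le\log\|w_{n+1}e_n\|_X-
\sum_{w_{n+1}(\alpha)=0}\log\max\{\eta,|z-\alpha|\}.
\]
The sum, divided by $n$, converges uniformly in $z$ to the continuous
function $\int\log\max\{\eta,|z-\alpha|\}\,d\mu(\alpha)$, whose value at
$z_0$ is at least $\log\rho$. As $\theta/\rho<1/T$, we get $[e_n]_B<1/T$
for a small closed disk $B$ about $z_0$. By Lemmas \ref{spread} and
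\ref{hermite}, the same holds for every closed disk in the component of $V$
containing $z_0$. That component meets $\Omega$, so \eqref{transfer}
contradicts Theorem \ref{ch}.
\end{proof}

\begin{rem}\label{example}
Without (C), Theorem \ref{inverse} fails even for $m=0$. Let
\[
\gamma=\{e^{it}:\pi/6\le t\le\pi/3\},\qquad \Sigma=\{0\}\cup\gamma,\qquad
K=\{|z|\le1/2\}.
\]
The set $\Sigma$ has connected complement and empty interior. Put
$f(z)=1/(1-z)$ for $|z|<2/3$, and $f=0$ near $\gamma$. With
$\ell=\lceil(n+1)/13\rceil$, take
\[
w_{n+1}(z)=z^{n+1-\ell}\prod_{j=\ell+1}^{2\ell}\big(z-e^{\pi ij/(6\ell)}\big).
\]
Then $\mu=\frac{12}{13}\delta_0+\frac1{13}\nu$, where $\nu$ is normalized
arc length on $\gamma$. For large $n$ we have
$n+1-\ell\le12\ell\le n+1$. So $(1-z^{12\ell})/(1-z)$ is a polynomial of
degree at most $n$ that interpolates $f$ at all the zeros of $w_{n+1}$, and
it equals $\Pi_{n,0}$. Therefore
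\[
\|f-\Pi_{n,0}\|_K^{1/n}\to2^{-12/13}.
\]

Write $\log\Phi=\frac{12}{13}\log|z|+\frac1{13}v$, where
$v(z)=\int\log|z-\zeta|\,d\nu(\zeta)$. The function $v$ is harmonic in the
unit disk, $v(0)=0$, and $v\le\log\frac32$ on $K$. Hence
$2^{-12/13}\le\rho_\mu(K)<1$, and \eqref{hypo} holds with $R=1$.

On the other hand, $|x-e^{it}|<1$ for $0<x\le1$ and $\pi/6\le t<\pi/3$, so
the segment $[0,1]$ lies in $E_\mu(1)$. Since $1/(1-z)$ has a pole at $1$,
not even the germ of $f$ at the origin continues holomorphically to
$E_\mu(1)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{beauduin}
K. Beauduin, \emph{Meromorphic order from Taylor coefficients, least
singular values of Hankel matrices and rational approximants},
arXiv:2610.39453 (2026).

\bibitem{bc}
M. Bello Hern\'andez and B. de la Calle Ysern, \emph{Meromorphic
continuation of functions and arbitrary distribution of interpolation
points}, J. Math. Anal. Appl. \textbf{403} (2013), 107--119. Statement
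numbers refer to arXiv:1211.5573.

\bibitem{cm}
B. de la Calle Ysern and J. M\'{\i}nguez Ceniceros, \emph{Rate of
convergence of row sequences of multipoint Pad\'e approximants}, J. Comput.
Appl. Math. \textbf{284} (2015), 155--170.

\bibitem{gonsaff}
A. A. Gonchar, \emph{On a theorem of Saff}, Math. USSR-Sb. \textbf{23}
(1974), 149--154.

\bibitem{gonfix}
A. A. Gonchar, \emph{On the convergence of generalized Pad\'e approximants
of meromorphic functions}, Math. USSR-Sb. \textbf{27} (1975), 503--514.

\bibitem{grothmann}
R. Grothmann, \emph{Distribution of interpolation points}, Ark. Mat.
\textbf{34} (1996), 103--117.

\bibitem{kovacheva}
R. K. Kovacheva, \emph{Distribution of points of interpolation and of zeros
of exact maximally convergent multipoint Pad\'e approximants},
arXiv:1503.00472 (2015).

\bibitem{ransford}
T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge
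University Press, Cambridge, 1995.

\bibitem{saff}
E. B. Saff, \emph{Regions of meromorphy determined by the degree of best
rational approximation}, Proc. Amer. Math. Soc. \textbf{29} (1971), 30--38.

\bibitem{walshduke}
J. L. Walsh, \emph{Overconvergence, degree of convergence, and zeros of
sequences of analytic functions}, Duke Math. J. \textbf{13} (1946),
195--234.

\bibitem{walsh}
J. L. Walsh, \emph{Interpolation and Approximation by Rational Functions in
the Complex Domain}, Amer. Math. Soc. Colloq. Publ. \textbf{20}, 1935.

\end{thebibliography}

\end{document}
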